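# Sharp clustering boundary for mixtures of many Gaussians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the separation needed to cluster $n$ observations from a balanced mixture of $K$ standard Gaussian distributions in $\mathbb R^d$. The centres are unknown and arbitrary, and both $K$ and $n/K$ tend to infinity. This separation was previously known up to a multiplicative constant. With $\gamma=Kd/n$, define $\Delta_*$ by
$$\frac{\Delta_*^2}{2}-\gamma\log\Big(1+\frac{\Delta_*^2}{2\gamma}\Big)=2\log K .$$
The minimax proportion of misclassified points tends to $0$ at separation $(1+\varepsilon)\Delta_*$. If $d\gg\log K$, it tends to $1$ at separation $(1-\varepsilon)\Delta_*$. The same transition governs the FDR+FNR risk for testing which pairs of points share a cluster. In moderate dimension we also describe the inside of the transition: at separation $2\sqrt{\log K}+\sqrt2\,b$, the minimax risk over procedures free to choose their number of groups tends to $\overline\Phi(b)$. As in sparse multiple testing, allowing a shortlist of candidates does not move the boundary.

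**Keywords.** Clustering, Gaussian mixtures, sharp asymptotic minimaxity, phase transition, false discovery rate.

## 1. Introduction

### 1.1. Background

The isotropic Gaussian mixture is the standard model in which to ask how far apart groups must be before they can be told apart. Sharp thresholds are available for exact recovery of the partition when there are few groups [5, 16].

With many groups, the first question is whether any positive fraction of the points can be clustered correctly. Even, Giraud and Verzelen [7] found the order of magnitude of the required separation. They did not determine the constant, or whether the transition is sharp. This paper settles both points.

### 1.2. Gaussian mixture model

We observe independent vectors
$$X_i\sim\mathcal N(\mu_{z_i},I_d),\qquad i=1,\dots,n,$$
with unknown centres $\mu_1,\dots,\mu_K\in\mathbb R^d$ and unknown labels $z\in[K]^n$. The clusters are $G_k=\{i:z_i=k\}$. We assume that $m=n/K$ is an integer and that
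$$K\to\infty,\qquad m\to\infty. \tag{1}$$
The dimension $d$ may depend on $n$ in any way. Throughout,
$$L=\log K,\qquad \gamma=d/m=Kd/n .$$

Fix a nonnegative sequence $\eta=\eta_n\to0$. Let $\mathcal Z$ be the set of labellings that use each label between $(1-\eta)m$ and $(1+\eta)m$ times. Let $\mathcal Z_0\subset\mathcal Z$ consist of those that use each label exactly $m$ times.

### 1.3. Clustering risks

A clustering procedure returns a partition $\hat G$ of $[n]$, with any number of groups. Its loss is
$$\operatorname{err}(\hat G,z)=1-\frac1n\max_\sigma\sum_k|G_k\cap\hat G_{\sigma(k)}| ,$$
where $\sigma$ ranges over one-to-one matchings of some labels with some groups. For $K$ groups this is the usual proportion of misclassified points.

Clustering can also be viewed as a sparse multiple testing problem, with a null hypothesis "$z_i\ne z_j$" for each ordered pair $i\neq j$. About one pair in $K$ is non-null. A testing procedure is an array $\varphi=(\varphi_{ij})$ of zeros and ones, with zero diagonal. Let $|\varphi|$ be its number of rejections, $\mathrm{TP}(\varphi)$ the number of rejected pairs with $z_i=z_j$, and $n_1$ the number of non-null pairs. Following [1], we use the risk
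$$\mathfrak R(\varphi)=\mathrm{FDR}+\mathrm{FNR}=\mathbb E\Big[\frac{|\varphi|-\mathrm{TP}(\varphi)}{|\varphi|\vee1}\Big]+\mathbb E\Big[1-\frac{\mathrm{TP}(\varphi)}{n_1}\Big].$$

### 1.4. Separation of centres and minimax risk

Consider the class
$$\Theta(\Delta)=\big\{(\mu,z):\ z\in\mathcal Z,\ \ \|\mu_k-\mu_l\|\ge\Delta\text{ for all }k\ne l\big\}.$$
The centres need not be bounded, random or equidistant. The minimax risks are
$$\mathcal E(\Delta)=\inf_{\hat G}\sup_{\Theta(\Delta)}\mathbb E\operatorname{err}(\hat G,z),\qquad \mathcal R(\Delta)=\inf_\varphi\sup_{\Theta(\Delta)}\mathfrak R(\varphi),$$
where procedures may be randomised. Both are nonincreasing in $\Delta$ and at most $1$.

Theorems 2 and 3 of [7] show that the critical separation has order
$$\Delta^2\asymp L\vee\sqrt{\gamma L}. \tag{2}$$
Above a large multiple of this quantity, exact $K$-means has a small error. Below a small multiple, and for $d\gtrsim L$, the minimax risk is bounded away from zero.

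### 1.5. Questions of interest

The rate (2) leaves three questions open.

- Is there a sharp threshold, and how does it depend on $(n,K,d)$, in particular when the two terms in (2) are comparable?
- Below the threshold, can a positive fraction of the partition still be found, perhaps by tolerating false discoveries?
- How does the risk pass from $1$ to $0$?

The first question is delicate even for known centres. A union bound over competing centres requires $\Delta^2>8L$. For an individual cluster this is the right condition for the nearest-centre rule: if its centre has $K-1$ neighbours at distance $\Delta$ in orthogonal directions, its points are classified correctly with probability $\Phi(\Delta/2)^{K-1}$. We shall see that $\Delta^2>4L$ is enough on average over the clusters, whatever their geometry.

### 1.6. Related literature and origin of the arguments

*Arbitrary centres.* Regev and Vijayaraghavan [20] identified $\sqrt{\log K}$ as the order of separation needed to learn the centres from polynomially many samples. Kwon and Caramanis [10] improved the sample size, and Liu and Li [13] gave an efficient algorithm at nearly this separation. The error rate $\exp\{-(1+o(1))\Delta^2/8\}$ of Lu and Zhou [14] concerns much larger separations. To our knowledge, (2) is the most precise minimax statement available, and it is still the benchmark in recent work on computational limits [4].

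*Random centres.* Lesieur et al. [12] used the replica method to predict the threshold $\Delta^2\approx4\sqrt{\gamma L}$ for Gaussian centres in the proportional regime $n\asymp d$, with $K$ fixed and large. Rigorous formulas for that regime are in [15]. Banks et al. [2] proved that clusters can be detected there once $\Delta^2>4(L+\sqrt{\gamma L})$.

Romanov, Bendory and Ordentlich [21] found the exact noise threshold for learning centres drawn uniformly on a sphere, at essentially the labelled sample complexity. For $d\gg L$ it corresponds to $\Delta^2=4L$. To obtain an exact constant, they explicitly replaced the minimax formulation by a Bayesian one. Our results hold in the minimax formulation and for all values of $\gamma$.

*Multiple testing.* Our starting point is the work of Abraham, Castillo and Roquain [1]. For $s$ signals among $N$ Gaussian means, they prove that the minimax FDR+FNR risk at signal strength $\sqrt{2\log(N/s)}+b$ tends to $\overline\Phi(b)$. Their lower bound hides one signal in each block of $N/s$ coordinates and charges $\rho$ times more for a miss than for a false alarm. In effect, a procedure may then keep $\rho$ candidates per block. Their key observation is that a slowly growing $\rho$ does no better than $\rho=1$.

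A labelling has the same block structure, with one correct label among $K$ for each point. A similar principle appears here in both directions. For the lower bound, we show that even shortlists of neighbours are useless below the boundary. For the upper bounds, we first find shortlists, a task that can be handled without controlling the geometry of the centres, and then show that a shortlist is enough.

*Other tools.* Deriving "nothing" below a threshold from "all" above it is the area argument of [17, 19]; see also [21]. The weights in Section S-1 are chosen as in defensive forecasting [22]. Splitting Gaussian data by adding noise is classical, see [18], and so is selection by pairwise tests [6]. Lemma S-1 is a margin covering argument in the style of [23]. Lemma S-2 is a Slepian–Kahane comparison [9], related to the Kneser–Poulsen problem [3]. We claim no novelty for these two lemmas.

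### 1.7. Outline and notation

Section 2 treats moderate dimension, where the analogy with [1] is closest. Section 3 gives the main result, and Section 4 is a discussion. The main result is proved in Section 5. The supplementary Sections S-1 to S-3 contain the remaining proofs.

We write $\Phi$ for the standard normal distribution function and $\overline\Phi=1-\Phi$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are Euclidean for vectors and Frobenius for matrices. The $n\times d$ matrices $X$ and $M$ have rows $X_i$ and $M_i=\mu_{z_i}$. We put $a^2=\Delta^2/2$, and identify a labelling with the partition it defines.

## 2. Sharp boundary: moderate dimension

We begin with a regime in which the unknown centres have no effect on the limiting risk:
$$L^2=o(d),\qquad d\log d=o(m\sqrt L). \tag{3}$$

**Theorem 1.** *Assume (1) and (3). For every fixed $b\in\mathbb R$,*
$$\mathcal E\big(2\sqrt{\log K}+\sqrt2\,b\big)=\overline\Phi(b)+o(1).$$

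This is the profile found in [1], with the inverse sparsity $N/s$ replaced by $K$. The procedure in our proof may return more than $K$ groups, and the lower bound covers such procedures. Monotonicity in $\Delta$ gives the following consequence.

**Corollary 1.** *Under (1) and (3), $\mathcal E(\Delta)\to0$ if and only if $\Delta-2\sqrt{\log K}\to+\infty$. Likewise, $\mathcal E(\Delta)\to1$ if and only if $\Delta-2\sqrt{\log K}\to-\infty$.*

## 3. Sharp boundary: arbitrary dimension

### 3.1. Main result

For $x>0$, let
$$\psi(x)=\frac12\Big\{x-\gamma\log\Big(1+\frac x\gamma\Big)\Big\}=\frac12\int_0^1\frac{tx^2}{tx+\gamma}\,dt. \tag{4}$$
Define $\Delta_*$ by $\psi(\Delta_*^2/2)=L$. The integral representation shows that, for $c\ge1$,
$$c\,\psi(x)\le\psi(cx)\le c^2\psi(x),\qquad \frac{x^2}{4(x+\gamma)}\le\psi(x)\le\min\Big\{\frac{x^2}{2(x+\gamma)},\frac{x^2}{4\gamma}\Big\}. \tag{5}$$

**Theorem 2.** *Assume (1) and fix $\varepsilon\in(0,1)$.*

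*(i) If $\Delta\ge(1+\varepsilon)\Delta_*$, then $\mathcal E(\Delta)\to0$ and $\mathcal R(\Delta)\to0$. Both limits are achieved by a procedure that returns exactly $K$ groups.*

*(ii) If $\Delta\le(1-\varepsilon)\Delta_*$ and $d/\log K\to\infty$, then $\mathcal E(\Delta)\to1$ and $\mathcal R(\Delta)\to1$.*

Part (i) holds in every dimension, and neither part restricts the growth of $K$ beyond $K=o(n)$. Part (ii) shows that there is no intermediate phase of partial recovery at this scale.

### 3.2. Applications: the two extreme regimes and the sample size

The bounds (5) and the inequality $e^{2u}\ge1+2u+2u^2$, valid for $u\geq 0$, give
$$4\big(L\vee\sqrt{\gamma L}\big)\le\Delta_*^2\le4\big(L+\sqrt{\gamma L}\big).$$

**Corollary 2.** *Assume (1) and $d/\log K\to\infty$. The boundary of Theorem 2 satisfies*
$$\Delta_*^2\sim4\log K\quad\text{if } Kd/n\ll\log K,\qquad\qquad \Delta_*^2\sim4\sqrt{Kd\log K/n}\quad\text{if } Kd/n\gg\log K .$$

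The second case establishes the constant predicted in [12], for worst-case centres and a growing number of clusters. Between the two cases the full equation is needed. For instance, $\gamma=L$ gives $\Delta_*^2\approx7.01\,L$.

**Corollary 3.** *Assume (1) and fix $\varepsilon>0$. There is a constant $C_\varepsilon$ such that $\mathcal E(\Delta)\to0$ whenever $\Delta^2\ge(4+\varepsilon)\log K$ and $n\ge C_\varepsilon Kd/\log K$. If $\Delta^2\le(4-\varepsilon)\log K$ and $d/\log K\to\infty$, then $\mathcal E(\Delta)\to1$, however large $n$ is.*

### 3.3. Shortlists

The main step towards Theorem 2(i) is the following statement. Recall that there are about $e^{nL}$ labellings in all.

**Proposition 1.** *Assume (1) and $\Delta\ge(1+\varepsilon)\Delta_*$. For every fixed $\beta>0$, there is a data-dependent list $\mathcal L\subset\mathcal Z$ with $\log|\mathcal L|\le\beta nL$ for large $n$, and*
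$$\inf_{\Theta(\Delta)}\mathbb P(z\in\mathcal L)\to1 .$$

The proof reveals the data gradually, over a time interval $[0,1]$, while a predictor tries to locate the mean of each point. A ball of radius slightly less than $\Delta/\sqrt2$ contains only a bounded number of centres. So either the predictor comes close enough to a point's centre to give it a shortlist, or it keeps making a large error on that point.

In the second case, the true labelling gains log-weight at a rate given by the integrand in (4). The total gain is at most $L$ per point. When $\psi(\Delta^2/2)>L$, a positive fraction of the points must therefore receive a shortlist. We then repeat the argument on the remaining points.

## 4. Discussion

*Overview of the results.* The minimax clustering boundary is the solution of one explicit equation, and independent Gaussian centres are asymptotically least favourable. At this level of precision, the pairwise testing problem has the same boundary as clustering. In moderate dimension the transition has constant width in $\Delta$ and a Gaussian profile.

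*Scope.* Our procedures are not computationally efficient, and there is evidence that efficient procedures cannot reach the boundary in high dimension [7]. We do not prove that plain $K$-means reaches it.

*Future directions.* We leave open the lower bound for $d=O(\log K)$, where packing constraints matter, and the case of bounded cluster sizes. It would also be interesting to obtain Theorem 1 with exactly $K$ groups, and to find the profile of the transition outside (3).

## 5. Proof of Theorem 2

We first collect the facts used throughout.

*Splitting the data.* Adding an independent Brownian bridge to $tX$ produces a process
$$Y_t=tM+W_t,\qquad 0\le t\le1,$$
where $W$ is a standard $n\times d$ Brownian motion. For $\tau\in(0,1)$, this gives two independent observations
$$X'=\frac{Y_{1-\tau}}{1-\tau}=M+\frac{N'}{\sqrt{1-\tau}},\qquad X''=\frac{Y_1-Y_{1-\tau}}\tau=M+\frac{N''}{\sqrt\tau}. \tag{6}$$
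The letters $N,N',N''$ denote matrices with independent standard normal entries.

*Projections.* For a labelling $g\in\mathcal Z$, let $P_g$ be the rank-$K$ orthogonal projection that replaces each row by the average over its group. Put $V_g=\|(I-P_g)M\|^2$. Suppose group $j$ of $g$ has $n_{j\cdot}$ points, of which $n_{jk}$ lie in $G_k$. Writing each within-group variance as a sum over pairs gives
$$V_g\ge a^2\sum_j\frac1{n_{j\cdot}}\Big(n_{j\cdot}^2-\sum_kn_{jk}^2\Big). \tag{7}$$
Since $P_zM=M$, for any $v>0$ we have
$$\|P_g(M+vN)\|^2-\|P_z(M+vN)\|^2=-V_g-2v\langle(I-P_g)M,N\rangle+v^2\langle N,(P_g-P_z)N\rangle. \tag{8}$$

*Tail bounds.* For a symmetric matrix $Q$, $x>0$ and either choice of sign,
$$\mathbb P\Big(\pm\big(\langle N,QN\rangle-d\operatorname{tr}Q\big)>2\|Q\|\sqrt{dx}+2\|Q\|_{\rm op}x\Big)\le e^{-x}. \tag{9}$$
This is the Chernoff bound of [11, Lemma 1]. It applies to eigenvalues of both signs, because $-u-\frac12\log(1-2u)\le u^2/(1-2|u|)$ for $|u|<1/2$. We also use the linear bound $\mathbb P(\langle A,N\rangle>\|A\|\sqrt{2x})\le e^{-x}$.

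*Counting.* There are at most $\binom{n+K}{K}\le(e(m+1))^K$ vectors of cluster sizes, and the balanced one has the largest multinomial coefficient. Hence
$$|\mathcal Z_0|\ge K^n\,(e(m+1))^{-K}. \tag{10}$$

### 5.1. Lower bound

This subsection uses part (i), whose proof in Section 5.2 is independent of it.

Put $a_*^2=\Delta_*^2/2$. Draw $z$ uniformly from $\mathcal Z_0$ and, independently, draw the $\mu_k$ i.i.d. from $\mathcal N(0,a_*^2I_d/d)$. Let
$$\zeta=\max_{k,l}\big|\langle\mu_k,\mu_l\rangle-a_*^2\mathbf 1\{k=l\}\big| .$$
The maximal inequality for sub-exponential variables gives $\mathbb E\zeta=O(a_*^2\sqrt{L/d})=o(a_*^2)$.

Let $Y_t=tM+W_t$ for $t\in[0,2]$. Then $Y_t/\sqrt t$ follows our model with centres $\sqrt t\,\mu_k$, whose minimum distance is $\sqrt t\,\Delta_*(1+o_P(1))$. We take $X=Y_{t_0}/\sqrt{t_0}$ with $t_0=1-\varepsilon$. Since $\sqrt{t_0}>1-\varepsilon$, the parameter belongs to $\Theta(\Delta)$ with probability tending to $1$. It suffices to bound the Bayes risks from below.

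**Step 1: the posterior mean is negligible.** Fix $\kappa\in(0,1)$ and let $t=1+\kappa$. Part (i) provides a labelling $\hat z$, computed from $Y_t$, with $\mathbb E\operatorname{err}(\hat z,z)\to0$. Given $\hat z$, the labelling $z$ is determined by a permutation of $[K]$, the set of misclassified points, and their labels. Therefore
$$H(z\mid Y_t)\le KL+n\log2+nL\,\mathbb E\operatorname{err}(\hat z,z)=o(nL).$$
Together with (10), this gives $I(z;Y_t)\ge(1-o(1))nL$.

Given $z$, the model is Gaussian, so the chain rule gives
$$I(M;Y_t)=I(z;Y_t)+\frac{n\gamma}2\log\Big(1+\frac{ta_*^2}\gamma\Big).$$
Let $\hat M_u=\mathbb E[M\mid Y_s,\ s\le u]$. The I-MMSE identity [8] states that
$$I(M;Y_t)=\frac12\int_0^t\mathbb E\|M-\hat M_u\|^2\,du=\frac12\int_0^t\big(na_*^2-\mathbb E\|\hat M_u\|^2\big)\,du .$$
Combining the last two displays and using (5), we obtain
$$\frac12\int_0^t\mathbb E\|\hat M_u\|^2\,du=n\psi(ta_*^2)-I(z;Y_t)\le(3\kappa+o(1))nL .$$
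The integrand is nondecreasing in $u$, and $\kappa$ is arbitrary. With $t_1=1-\varepsilon/2$, it follows that
$$\mathbb E\|\hat M_{t_1}\|^2=o(nL). \tag{11}$$

**Step 2: shortlists contain almost no true neighbours.** Fix $\rho\ge1$. Let $\varphi$ be any procedure based on $X$ with at most $\rho m$ rejections in each row. We claim that, uniformly over such procedures,
$$\mathbb E\,\mathrm{TP}(\varphi)=o(nm). \tag{12}$$

Put
$$\tilde X=\frac{Y_{t_1}-Y_{t_0}}{t_1-t_0}=M+\sqrt{2/\varepsilon}\,N,\qquad R=\frac{\varphi\tilde X}m .$$
The matrix $N$ is independent of $(M,\varphi)$. Hence
$$\mathbb E\langle R,M\rangle\ge\frac{a_*^2}m\,\mathbb E\,\mathrm{TP}(\varphi)-n\rho\,\mathbb E\zeta,\qquad \mathbb E\|R\|^2\le n\rho^2(a_*^2+\mathbb E\zeta)+\frac{2n\rho\gamma}\varepsilon .$$
On the other hand, $R$ depends only on $(Y_s)_{s\le t_1}$ and on independent randomisation. By (11) and the Cauchy–Schwarz inequality,
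$$\mathbb E\langle R,M\rangle=\mathbb E\langle R,\hat M_{t_1}\rangle\le o\Big(n\sqrt{(a_*^2+\gamma)L}\Big)=o(na_*^2).$$
The last step uses $L=\psi(a_*^2)\le a_*^4/(2(a_*^2+\gamma))$. This proves (12).

**Step 3: the testing risk.** As in [1], we distinguish procedures according to their number of rejections. Let $\varphi$ be arbitrary, and obtain $\varphi'$ by erasing all rows with more than $\rho m$ rejections.

If $|\varphi|>\sqrt\rho\,nm$, the false discovery proportion is at least $1-\rho^{-1/2}$. Otherwise at most $n/\sqrt\rho$ rows are erased, and they contain at most $nm/\sqrt\rho$ true discoveries. In both cases, the two error proportions add up to at least
$$1-\frac{nm/\sqrt\rho+\mathrm{TP}(\varphi')}{n(m-1)} .$$
By (12), the Bayes risk is at least $1-\rho^{-1/2}-o(1)$. As $\rho$ is arbitrary, $\mathcal R(\Delta)\to1$.

**Step 4: the clustering risk.** Given $\hat G$, reject the pairs that lie in a common group of size at most $\rho m$, and call this procedure $\varphi$. There are at most $K/\rho$ larger groups. They contribute at most $n/\rho$ points to any matching.

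Let $c_k$ be the contributions of the other groups to an optimal matching. Then
$$\mathrm{TP}(\varphi)\ge\sum_kc_k(c_k-1)\ge\frac1K\Big(\sum_kc_k\Big)^2-n .$$
By (12), $\mathbb E\sum_kc_k=o(n)$. The Bayes risk is thus at least $1-1/\rho-o(1)$, and $\mathcal E(\Delta)\to1$. ∎

### 5.2. Upper bound

We first prove Proposition 1, and then select one labelling from the list.

**Reductions.** It is enough to prove Proposition 1 for $z\in\mathcal Z_0$, under the assumption
$$\psi(a^2)=(1+\varepsilon)L. \tag{13}$$
To see this, let $m'=\lceil(1-\eta)m\rceil$. For every $S\subset[n]$ of size $Km'$, apply the equal-size result to $(X_i)_{i\in S}$, and extend each labelling outside $S$ in all possible ways. Take the union of these lists, intersected with $\mathcal Z$. This adds at most $n\log2+\eta nL$ to the logarithm of the list size. For at least one $S$, determined by $z$, the restriction of $z$ is exactly balanced.

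Replacing $m$ by $m'$ changes $\psi$ by a factor $1+o(1)$, by (4). Since $\psi(a^2)\ge(1+\varepsilon)^2L$ by (5), we can then decrease $\Delta$ until (13) holds. Finally, by passing to subsequences, we may assume that either $\gamma=O(L)$ or $\gamma/L\to\infty$.

**Lemma 1.** *In this setting, fix $\beta>0$. There are constants $\delta,C>0$ with the following property. Let $U\subset[n]$ satisfy $|U|\ge\beta n$, and let $y$ be the restriction to $U^c$ of an element of $\mathcal Z_0$. One can construct from the data a family $\mathcal F(U,y)$ of pairs $(T,y')$, with $T\subset U$, $|T|\ge\delta n$ and $y'\in[K]^T$, such that:*

*(a) $\log|\mathcal F(U,y)|\le C(K\log n+n)$;*

*(b) with probability tending to $1$ uniformly over the parameters, for all such $U$ simultaneously, $\mathcal F(U,z|_{U^c})$ contains a pair of the form $(T,z|_T)$.*

The lemma is proved in Section S-1.

**Proof of Proposition 1.** Start with $U=[n]$. While $|U|\ge\beta n$, choose any $(T,y')\in\mathcal F(U,y)$, extend $y$ by $y'$, and remove $T$ from $U$. Discard any branch on which $y$ cannot be extended to an element of $\mathcal Z_0$. Once $|U|<\beta n$, label the remaining points in all possible ways.

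Let $\mathcal L$ collect the elements of $\mathcal Z_0$ obtained from all sequences of choices. By (b), it contains $z$ with probability tending to $1$. There are at most $1/\delta$ rounds, and $K\log n+n=o(nL)$ by (1). Thus $\log|\mathcal L|\le(\beta+o(1))nL$, and $\beta$ is arbitrary. ∎

**Proof of Theorem 2(i).** Choose a fixed $\tau>0$ with $\sqrt{1-\tau}\,(1+\varepsilon)\ge1+\varepsilon/2$, and split the data as in (6). Fix $\beta\in(0,1)$, and apply Proposition 1 to $\sqrt{1-\tau}\,X'$. Let
$$\hat z\in\operatorname*{argmax}_{g\in\mathcal L}\|P_gX''\|^2 ,$$
with an arbitrary choice in $\mathcal Z$ if the list is empty.

Condition on a list containing $z$, and put $x=\beta nL+n$. Apply (9) and the linear tail bound to each $g\in\mathcal L$. By (8), with probability at least $1-3e^{-n}$, the quantity $V=V_{\hat z}$ satisfies
$$V\le2\sqrt{2xV/\tau}+\frac{4\sqrt{Kdx}+4x}\tau .$$
Hence $V\le(16x+8\sqrt{Kdx})/\tau$. Now $Kd=n\gamma$, and (5) gives $a^2\ge2(L\vee\sqrt{\gamma L})$. For large $n$, we obtain
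$$V\le\beta'na^2,\qquad \beta'=22\sqrt\beta/\tau .$$

By (7), $\sum_j(n_{j\cdot}-\max_kn_{jk})\le\beta'n$. So at most $\beta'n$ points differ in label from the most frequent label of their group.

If a label is not the most frequent label of any group, all its points are counted among these exceptions. There are therefore at most $\beta'K/(1-\eta)$ such labels. Deleting that many groups makes the map from groups to their most frequent labels one-to-one. Each group has at most $(1+\eta)m$ points, so $\operatorname{err}(\hat z,z)\le3\beta'$ for large $n$. Since $\beta$ is arbitrary, $\mathcal E(\Delta)\to0$.

For the testing risk, take $\varphi_{ij}=\mathbf 1\{\hat z_i=\hat z_j\}$ for $i\neq j$. Every wrong decision involves a misclassified point. Each point belongs to at most $2(1+\eta)m$ rejected pairs and at most $2(1+\eta)m$ non-null pairs. Moreover $|\varphi|\sim n_1\sim nm$. Hence $\mathfrak R(\varphi)\le(4+o(1))\,\mathbb E\operatorname{err}(\hat z,z)$. ∎

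---

# Supplementary material

## S-1. Proof of Lemma 1

For given $(U,y)$, let
$$\mathcal G=\{g\in\mathcal Z_0:\ g|_{U^c}=y\},\qquad\text{so that}\qquad|\mathcal G|\le K^{|U|}.$$
The constructions below are carried out for every $(U,y)$. Their analysis concerns only $y=z|_{U^c}$, so union bounds range over at most $2^n$ sets $U$.

### S-1.1. The case $\gamma=O(L)$

By (5) and (13), $2L\le a^2\le C_0L$ for a constant $C_0$. Fix $\kappa\in(0,1/2)$ with $\kappa(1+3C_0)\le\varepsilon/4$. For $t\in[\kappa,1]$, define
$$r_t=\frac{a^2}{a^2+\gamma/t},\qquad q_t=r_t-\frac{r_t^2}2,\qquad\lambda_t=\frac{1-r_t}{2-r_t}.$$

**Step 1: a predictor.** Let $\Pi_U$ be the map that sets the rows outside $U$ to zero. Starting from uniform weights $\pi_\kappa$ on $\mathcal G$, solve the system
$$d\pi_t(g)=\pi_t(g)\,\langle H_t^g,\ dY_t-A_t\,dt\rangle,\qquad g\in\mathcal G,$$
where
$$A_t=\sum_{g\in\mathcal G}\pi_t(g)\,\frac{P_gY_t}t,\qquad H_t^g=\frac{r_t}{1+\kappa}\,\Pi_U\Big(\frac{P_gY_t}t-A_t\Big).$$

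The coefficients are smooth in $(t,\pi,Y)$, so a unique strong solution exists up to a possible explosion time. Each $\pi_t(g)$ is a positive stochastic exponential. Moreover,
$$\sum_g\pi_t(g)H_t^g=\Big(1-\sum_g\pi_t(g)\Big)\frac{r_t}{1+\kappa}\,\Pi_UA_t .$$
Thus $1-\sum_g\pi_t(g)$ solves a homogeneous linear equation started at $0$, and vanishes identically. The weights remain in the simplex, so there is no explosion. The process $A_t$ is an adapted function of $Y$ and does not involve the unknown parameter.

**Step 2: the total gain is bounded.** Write $H=H^z$. From $\pi_\kappa(z)\ge K^{-|U|}$, $\pi_1(z)\le1$ and Itô's formula, we get
$$\int_\kappa^1\langle H_t,dW_t\rangle+\int_\kappa^1\Big(\langle H_t,M-A_t\rangle-\frac12\|H_t\|^2\Big)dt\le|U|L .$$
The exponential supermartingale inequality shows that, with probability at least $1-e^{-n}$,
$$-\int_\kappa^1\langle H_t,dW_t\rangle\le\frac\kappa2\int_\kappa^1\|H_t\|^2\,dt+\frac n\kappa .$$
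This holds for all $U$ simultaneously with probability at least $1-(2/e)^n$.

Put $u_{i,t}=M_i-A_{i,t}$ and $\xi_{k,t}=(tm)^{-1}\sum_{i\in G_k}W_{i,t}$. For $i\in U$, row $i$ of $(1+\kappa)H_t$ equals $r_t(u_{i,t}+\xi_{z_i,t})$. We combine the last two displays, multiply by $1+\kappa$, and use $n=o(|U|L)$. This yields
$$\sum_{i\in U}\int_\kappa^1\Gamma_{i,t}\,dt\le(1+\kappa+o(1))\,|U|L, \tag{S1}$$
where, with time indices suppressed,
$$\Gamma_i=r\langle u_i+\xi_{z_i},u_i\rangle-\frac{r^2}2\|u_i+\xi_{z_i}\|^2 .$$

The predictor may be correlated with the cluster noises $\xi_k$. We absorb this correlation by introducing the perturbed centres
$$\nu_{k,t}=\mu_k+\lambda_t\xi_{k,t}.$$
Since $2q\lambda=r-r^2$, completing the square gives
$$\Gamma_i=q\,\|\nu_{z_i}-A_i\|^2-\Big(q\lambda^2+\frac{r^2}2\Big)\|\xi_{z_i}\|^2. \tag{S2}$$

**Step 3: the perturbed centres are separated.** The processes $t\sqrt m\,\xi_{k,t}$ are independent standard Brownian motions in $\mathbb R^d$. By Doob's inequality, the Chernoff bounds in (9) and the linear tail bound also hold for suprema over time. Apply them with $x=3L$, and recall that $d=O(mL)$.

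For some deterministic $\omega=O(m^{-1/2})$, with probability tending to $1$, all $t\in[\kappa,1]$ and all $k\ne l$ then satisfy
$$\|\xi_k\|^2\le\frac\gamma t+\omega L,\qquad\|\xi_k-\xi_l\|^2\ge\frac{2\gamma}t-\omega L,\qquad|\langle\mu_k-\mu_l,\xi_k-\xi_l\rangle|\le\omega\sqrt L\,\|\mu_k-\mu_l\| .$$
Because $\|\mu_k-\mu_l\|\ge2\sqrt L$, it follows for large $n$ that
$$\|\nu_k-\nu_l\|^2\ge2(1-\omega)a^2+\frac{2\lambda^2\gamma}t-\omega L\ge2\alpha_t^2,\qquad \alpha_t^2:=(1-\kappa)\Big(a^2+\frac{\lambda_t^2\gamma}t\Big). \tag{S3}$$

**Step 4: many points approach their perturbed centre.** Let
$$T_t=\big\{i\in U:\ \|A_{i,t}-\nu_{z_i,t}\|^2\le(1-\kappa)\alpha_t^2\big\}.$$
For every $i\in U$,
$$\|A_i-\nu_{z_i}\|^2\ge\Big(a^2+\frac{\lambda^2\gamma}t\Big)\big(1-2\kappa-\mathbf 1\{i\in T_t\}\big).$$
We also have
$$q\Big(a^2+\frac{\lambda^2\gamma}t\Big)\le a^2,\qquad q\lambda^2+\frac{r^2}2\le1,\qquad qa^2-\frac{r^2\gamma}{2t}=\frac{ra^2}2 .$$
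Substitution in (S2) gives
$$\Gamma_{i,t}\ge\frac{r_ta^2}2-\big(2\kappa+\mathbf 1\{i\in T_t\}\big)a^2-\omega L .$$

By (4), $\int_\kappa^1r_ta^2/2\,dt\ge\psi(a^2)-\kappa a^2/2$. Comparing with (S1) and using (13), we obtain
$$a^2\int_\kappa^1|T_t|\,dt\ge|U|L\,\big(\varepsilon-\kappa-3\kappa C_0-o(1)\big)\ge\frac{\varepsilon\beta nL}2 .$$
Put $\delta=\varepsilon\beta/(4C_0)$. Then $\int_\kappa^1|T_t|\,dt\ge2\delta n$. Since $|T_t|\le n$, the set of times with $|T_t|\ge\delta n$ has Lebesgue measure at least $\delta$.

Draw $n^2$ independent uniform times in $[\kappa,1]$, independently of everything else. With conditional probability at least $1-2^n(1-\delta)^{n^2}$, for every $U$ one of these times satisfies $|T_t|\ge\delta n$.

**Step 5: the family.** Let $\mathcal C_t$ be the family of subsets of $[n]$ given by Lemma S-1 for the points $A_{1,t},\dots,A_{n,t}$, radius $\alpha_t$ and margin $\kappa$. Define $\mathcal F(U,y)$ by making the following choices in all possible ways:

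1. one of the $n^2$ sampled times $t$;
2. sets $F_1,\dots,F_K\in\mathcal C_t$ such that each index belongs to at most $2/\kappa$ of them;
3. a set $T\subset U$ with $|T|\ge\delta n$, and labels $y_i'\in\{k:i\in F_k\}$ for $i\in T$.

There are at most $n^2\max_t|\mathcal C_t|^K(1+2/\kappa)^n$ choices, which proves (a).

For (b), take a sampled time with $|T_t|\ge\delta n$. Let $F_k$ be the set that Lemma S-1 associates with $\nu_{k,t}$. Every $i\in T_t$ belongs to $F_{z_i}$.

It remains to check the condition in item 2. Suppose that $i$ belongs to $F_k$ for all $k$ in a set $J$ of size $\rho\geq 1$. By (S3),
$$\rho\Big(1-\frac\kappa2\Big)\alpha_t^2\ge\sum_{k\in J}\|\nu_k-A_i\|^2\ge\frac1{2\rho}\sum_{k,l\in J}\|\nu_k-\nu_l\|^2\ge(\rho-1)\alpha_t^2 .$$
Thus $\rho\le2/\kappa$; this is the classical Johnson bound. Consequently $(T_t,z|_{T_t})\in\mathcal F(U,z|_{U^c})$. ∎

### S-1.2. The case $\gamma/L\to\infty$

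Here (5) and (13) give $a^2\ge2\sqrt{(1+\varepsilon)\gamma L}$. Let $\hat g$ maximise $\|P_gX\|^2$ over $g\in\mathcal G$.

Write $P_g=P^0+Q_g$, where $P^0$ keeps the entries indexed by $U^c\times U^c$. The matrix $P^0$ is the same for all $g\in\mathcal G$. By exact balance, so is the number
$$s=\frac1m\,\#\big\{(i,j)\in[n]^2:\ g_i=g_j,\ \ i\in U\text{ or }j\in U\big\},$$
and $s\ge|U|$. We have
$$\operatorname{tr}Q_g=\frac{|U|}m,\qquad d\,\|Q_g\|^2=\gamma s,\qquad\|Q_g\|_{\rm op}\le1 .$$
The last bound holds because $Q_g$ is symmetric, has nonnegative entries, and has row sums at most $1$.

Put $x=|U|L+n$. Apply the upper bound in (9) and the linear tail bound at level $x$ to every $g\in\mathcal G$. Apply the lower bound in (9) at level $n$ to $Q_z$. By (8), with probability at least $1-3(2/e)^n$, for all $U$ the quantity $V=V_{\hat g}$ satisfies
$$V\le2\sqrt{2xV}+2\sqrt{\gamma s}\,(\sqrt x+\sqrt n)+2x+2n .$$
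Now $x\le(1+o(1))sL$, $n=o(sL)$ and $L=o(\sqrt{\gamma L})$. Therefore
$$V\le(2+o(1))\,s\sqrt{\gamma L}\le(1-\delta_0)\,sa^2$$
for large $n$, where $\delta_0>0$ depends only on $\varepsilon$.

Let $w_i=\#\{j:\hat g_j=\hat g_i,\ z_j=z_i\}/m$, so that $w_i\le1$. By (7),
$$V\ge\frac{a^2}m\,\#\{(i,j):\hat g_i=\hat g_j,\ z_i\ne z_j\}\ge a^2\Big(s-2\sum_{i\in U}w_i\Big).$$
Hence $\sum_{i\in U}w_i\ge\delta_0|U|/2$. The set $T=\{i\in U:w_i\ge\delta_0/4\}$ thus has at least $\delta n$ elements, with $\delta=\delta_0\beta/4$.

In each group of $\hat g$, at most $4/\delta_0$ true labels occupy a fraction $\delta_0/4$ or more. Define $\mathcal F(U,y)$ by attaching a set of at most $4/\delta_0$ labels to each group of $\hat g$, choosing at least $\delta n$ points of $U$, and giving each chosen point a label from the set attached to its group. This family contains $(T,z|_T)$. Its size is at most $(K+1)^{4K/\delta_0}(1+4/\delta_0)^n$. ∎

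## S-2. Proof of Theorem 1

Write $\Delta=2\sqrt L+\sqrt2\,b$. Condition (3) implies $L=o(m)$, and hence $K\log n=o(n)$.

Let $p(\mu)$ be the probability that the nearest-centre rule correctly labels one observation with a uniformly drawn label, when the centres $\mu$ are known. This is the Bayes rule. For the orthogonal centres $\mu_k=(\sqrt{2L}+b+o(1))e_k$ in $\mathbb R^K$, whose mutual distance is $\Delta+o(1)$,
$$p(\mu)=\mathbb P\Big(\sqrt{2L}+b+o(1)+N_1>\max_{2\le l\le K}N_l\Big)\to\Phi(b). \tag{S4}$$
Here the $N_l$ are independent standard normal variables, whose maximum is $\sqrt{2L}+o_P(1)$. This is the one-block computation of [1].

### S-2.1. Lower bound

Among $K$ independent standard Gaussian vectors in $\mathbb R^d$, the ratio of the largest to the smallest pairwise distance is $1+O_P(\sqrt{L/d})$. Since $d\gg L^2$, rescaling yields fixed centres $\mu$ with all pairwise distances in $[\Delta,\Delta+o(1)]$. By Lemma S-2 and (S4), $p(\mu)\le\Phi(b)+o(1)$.

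First draw the labels independently and uniformly. Number the groups of $\hat G$ in the order of their smallest elements, and fix a matching $\sigma$. Given the data and the randomisation, the events $\{i\in\hat G_{\sigma(z_i)}\}$ are independent. Each has probability at most $\max_k\mathbb P(z_i=k\mid X_i)$. These upper bounds are i.i.d. with mean $p(\mu)$.

The number of matched points is therefore stochastically dominated by $\mathrm{Bin}(n,p(\mu))$. There are at most $(n+1)^K$ matchings. By Hoeffding's inequality and (10), for every fixed $\varepsilon>0$,
$$\mathbb P\big(\operatorname{err}(\hat G,z)\le1-p(\mu)-\varepsilon\ \big|\ z\in\mathcal Z_0\big)\le(e(m+1))^K(n+1)^Ke^{-2n\varepsilon^2}\to0 .$$
Hence $\mathcal E(\Delta)\ge\overline\Phi(b)-o(1)$.

### S-2.2. Upper bound

Put
$$x=K\{\log n+d\log(1+4d)\}+2n .$$
By (3), $x=o(n\sqrt L)$. Choose $\tau$ with $x/(nL)\ll\tau\ll L^{-1/2}$, and split the data as in (6).

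**Step 1: a list of candidates.** Fix a $d^{-1/2}$-net $\mathcal B$ of the centred ball of radius $2\sqrt d$, with $|\mathcal B|\le(1+4d)^d$. A *candidate* $e=(c,T)$ consists of a set $T\subset[n]$ and points
$$c_1,\dots,c_K\in\bigcup_i(X_i'+\mathcal B)$$
at mutual distances at least $\Delta/2$. There are at most $e^{x-n}$ candidates. For $i\in T$, let $f_i^e$ be the point $c_k$ nearest to $X_i'$.

Let $i_k$ be the first index in $G_k$. With probability tending to $1$, $\|X_{i_k}'-\mu_k\|\le2\sqrt d$ for all $k$. On this event, choose $c_k^*\in X_{i_k}'+\mathcal B$ within distance $d^{-1/2}$ of $\mu_k$, as a function of $X_{i_k}'$ and $\mu_k$. Let $T^*$ be the set of indices $i$ for which $c_{z_i}^*$ is the point of $c^*$ nearest to $X_i'$. Then $e^*=(c^*,T^*)$ is a candidate. Off this event, put $T^*=\emptyset$.

The remaining observations in $G_k$ are independent of $c^*$. Each has a law within total variation distance $d^{-1/2}$ of $\mathcal N(c_k^*,I_d/(1-\tau))$. The points $\sqrt{1-\tau}\,c_k^*$ are separated by $\Delta-o(1)$. Lemma S-2 and (S4) therefore give
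$$\mathbb E|T^*|\ge n(\Phi(b)-o(1)). \tag{S5}$$

**Step 2: eliminating candidates.** For $e=(c,T)$ and $e'=(c',T')$, let
$$D(e,e')=\sum_{i\in T\cap T'}\|f_i^e-f_i^{e'}\|^2,\qquad D_0=\big(2\sqrt n+2\sqrt{2x/\tau}\big)^2=o(nL).$$
Say that $e'$ *beats* $e$ if $D(e,e')>D_0$ and
$$\sum_{i\in T\cap T'}\|X_i''-f_i^{e'}\|^2\le\sum_{i\in T\cap T'}\|X_i''-f_i^e\|^2 .$$

Condition on $X'$, and note that $\|M_i-f_i^{e^*}\|\le1$ on $T^*$. By the linear tail bound, with probability at least $1-e^{-n}$, every candidate $e=(c,T)$ satisfies
$$\sum_{i\in T\cap T^*}\Big(\|X_i''-f_i^e\|^2-\|X_i''-f_i^{e^*}\|^2\Big)\ge D-2\sqrt{nD}-2\sqrt{2xD/\tau},$$
where $D=D(e,e^*)$. The right side is positive when $D>D_0$. Thus $e^*$ is unbeaten, and every unbeaten candidate $e$ has $D(e,e^*)\le D_0$.

**Step 3: forming groups.** Fix $\varepsilon\in(0,1)$. Successively select unbeaten candidates whose set $T$ contains at least $\varepsilon n$ points not yet covered, until no such candidate remains. This selects $J\le1/\varepsilon$ candidates. Since $e^*$ is unbeaten, they cover all but at most $\varepsilon n$ points of $T^*$.

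Give each covered point $i$ the value $f_i^e$ from the first selected candidate $e$ that covers it. Call a covered point of $T^*$ *good* if its value is within $\varepsilon\Delta/8$ of $M_i$. By Step 2, the number of covered points of $T^*$ that are not good is $O(JD_0/(\varepsilon\Delta)^2)=o(n)$.

Form a graph on the $JK$ centres of the selected candidates, joining two centres when their distance is at most $\varepsilon\Delta/4$. A simple path with $J+1$ vertices would have length at most $\Delta/4$ and contain two centres of one candidate. This is impossible, so each connected component has Euclidean diameter at most $\Delta/4$.

Group the covered points according to the component of their value, and put the uncovered points in one further group. Good points with the same label have values at distance at most $\varepsilon\Delta/4$, so they belong to the same group. Good points with different labels have values at distance at least $3\Delta/4$, so they belong to different groups.

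With probability tending to $1$, the loss is therefore at most $1-|T^*|/n+\varepsilon+o(1)$. By (S5), $\mathcal E(\Delta)\le\overline\Phi(b)+\varepsilon+o(1)$, and $\varepsilon$ is arbitrary. ∎

## S-3. Useful lemmas

**Lemma S-1.** *Let $A_1,\dots,A_n\in\mathbb R^d$, $\alpha>0$ and $\kappa\in(0,1)$. There is a family $\mathcal C$ of at most $1+n(n+1)(2n+1)^{256/\kappa^2}$ subsets of $[n]$ such that, for every $\nu\in\mathbb R^d$, some $F\in\mathcal C$ satisfies*
$$\big\{i:\|A_i-\nu\|^2\le(1-\kappa)\alpha^2\big\}\subset F\subset\big\{i:\|A_i-\nu\|^2\le(1-\kappa/2)\alpha^2\big\}.$$

*Proof.* If the set on the left is empty, take $F=\emptyset$. Otherwise choose $i_0$ in it and translate so that $A_{i_0}=0$. Then $\|\nu\|\le\alpha$, and the set on the left is contained in $I=\{i:\|A_i\|\le2\alpha\}$.

Start from $v=0$. While some $i\in I$ satisfies $|\langle A_i,\nu-v\rangle|>\kappa\alpha^2/8$, replace $v$ by $v\pm(\kappa/32)A_i$, using the sign of this inner product. Each step decreases $\|\nu-v\|^2$ by at least
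$$\frac{\kappa^2\alpha^2}{128}-\frac{\kappa^2\alpha^2}{256}=\frac{\kappa^2\alpha^2}{256}.$$
There are thus at most $256/\kappa^2$ steps.

At the end, put $h_i=\|A_i\|^2-2\langle A_i,v\rangle$. For $i\in I$, the number $h_i+\|\nu\|^2$ is within $\kappa\alpha^2/4$ of $\|A_i-\nu\|^2$. Hence
$$F=\big\{i\in I:\ h_i+\|\nu\|^2\le(1-3\kappa/4)\alpha^2\big\}$$
satisfies both inclusions. This set is determined by $i_0$, the sequence of signed indices, and one of the at most $n+1$ sublevel sets of $(h_i)_{i\in I}$. ∎

**Lemma S-2.** *Let $\mu$ and $\mu'$ be configurations of $K$ points, possibly in different dimensions. If $\|\mu_k-\mu_l\|\ge\|\mu_k'-\mu_l'\|$ for all $k,l$, then $p(\mu)\ge p(\mu')$.*

*Proof.* Taking likelihood ratios with respect to the standard Gaussian law gives
$$Kp(\mu)=\mathbb E\max_ke^{x_k},$$
where $x$ is Gaussian with covariance $\Sigma=(\langle\mu_k,\mu_l\rangle)_{k,l}$ and means $-\Sigma_{kk}/2$. Interpolate linearly between the Gram matrices of $\mu'$ and $\mu$, with parameter $u\in[0,1]$ and derivative $\dot\Sigma$.

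For $\theta\ge1$, let $h(x)=(\sum_ke^{\theta x_k})^{1/\theta}$. Direct differentiation shows that $\partial_{kl}h\le0$ for $k\ne l$, and that $\sum_l\partial_{kl}h=\partial_kh$. Gaussian integration by parts gives
$$\begin{aligned}
\frac d{du}\mathbb Eh(x)&=\frac12\sum_{k,l}\dot\Sigma_{kl}\,\mathbb E\partial_{kl}h-\frac12\sum_k\dot\Sigma_{kk}\,\mathbb E\partial_kh\\
&=-\frac14\sum_{k\ne l}\big(\dot\Sigma_{kk}+\dot\Sigma_{ll}-2\dot\Sigma_{kl}\big)\,\mathbb E\partial_{kl}h .
\end{aligned}$$
Each bracket equals $\|\mu_k-\mu_l\|^2-\|\mu_k'-\mu_l'\|^2\ge0$, so the derivative is nonnegative. Letting $\theta\to\infty$ concludes the proof. ∎
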